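\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\quad}

\begin{document}

\title{\bf Well-posedness of a singular/degenerate Cahn--Hilliard system with viscosity and general mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous Cahn--Hilliard system that arises from Podio-Guidugli's model of phase segregation. Colli, Gilardi, Podio-Guidugli and Sprekels proved existence for a possibly degenerate mobility and uniqueness for a constant one. We prove uniqueness and Lipschitz dependence on the data under exactly the hypotheses of their existence theorem. More generally, the problem is well posed for a mobility $\kappa(\mu,\rho)$ that depends on both unknowns, is only measurable in the chemical potential $\mu$, and may vanish for $\mu$ in an arbitrary bounded Borel set. The initial chemical potential need only be square integrable. The main tool is an $L^2(0,T;L^3(\Omega))$ estimate for the flux that is insensitive to the degeneracy.
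\end{abstract}

\section{Introduction}

This paper closes the gap between the existence and uniqueness theorems of Colli, Gilardi, Podio-Guidugli and Sprekels \cite{CGPS} for a model of phase segregation on an atomic lattice. The background is recalled in the next section. The problem is to find a \emph{chemical potential} $\mu\ge0$, an \emph{order parameter} $\rho$ and a selection $\xi$ such that
\begin{align}
&(1+2g(\rho))\,\dt\mu+\mu g'(\rho)\,\dt\rho-\dv(\kappa(\mu,\rho)\nabla\mu)=0
&&\text{in }\Omega\times(0,T),\label{prima}\\
&\dt\rho-\Delta\rho+\xi+\pi(\rho)=\mu g'(\rho),\qquad \xi\in\beta(\rho)
&&\text{in }\Omega\times(0,T),\label{seconda}\\
&\kappa(\mu,\rho)\nabla\mu\cdot\nu=\partial_\nu\rho=0
&&\text{on }\partial\Omega\times(0,T),\\
&\mu(0)=\mu_0,\qquad\rho(0)=\rho_0
&&\text{in }\Omega\subset\R^3.\label{cauchy}
\end{align}
Here $g\ge0$, $\beta$ is a maximal monotone graph and $\pi$ is Lipschitz continuous, so that logarithmic and double obstacle potentials are included.

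In \cite{CGPS}, existence is shown for $\mu_0\in H^1(\Omega)$ and a bounded continuous mobility $\kappa(\mu)$ that may degenerate for small $\mu$. Uniqueness is shown for constant $\kappa$ and $\mu_0\in H^2(\Omega)$ with $\partial_\nu\mu_0=0$.

Our \emph{uniqueness result} needs no hypothesis beyond those of that existence theorem. It also applies to the solutions constructed in \cite{CGPSb} for uniformly positive mobilities $\kappa(\mu,\rho)$. Our \emph{existence result} holds in a class that contains both settings: $\kappa$ may be degenerate and depend on $\rho$ at the same time, it may be discontinuous in $\mu$ or vanish on intervals, and $\mu_0\in L^2(\Omega)$ is enough. For bounded $\mu_0$ we also remove the upper bound on $\kappa$, which admits the porous medium mobilities $\kappa=\mu^p$, $p>0$.

The difficulty is that a degenerate mobility gives no control of $\nabla\mu$, of $\dt\mu$, or of the $L^2$ distance between two chemical potentials. We therefore compare solutions in the dual of $H^1(\Omega)$. The coefficient of $\dt\mu$ then produces a term that can be controlled if the flux of one solution belongs to $L^2(0,T;L^3(\Omega))$, whereas the energy estimates only give square integrability in space. We obtain the missing integrability from two facts. Monotonicity gives the flux a fractional time derivative, and the equation gives its time averages an additional space derivative. Interpolation between the two yields the required bound.

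Section~\ref{history} reviews earlier work and Section~\ref{main} states the results. Existence is proved in Section~\ref{existence}, the flux estimate and further properties in Section~\ref{further}, and uniqueness in Section~\ref{uniqueness}.

\section{Short history of the problem}\label{history}

\step{The model}
Podio-Guidugli \cite{Podio} retained the microforce balance of the Fried--Gurtin approach to the Cahn--Hilliard equation and coupled it with a balance of microenergy. With a viscous term and the free energy
\[
\psi=-\mu\bigl(\tfrac12+g(\rho)\bigr)+f_1(\rho)+f_2(\rho)+\tfrac12|\nabla\rho|^2,
\]
these balances become \eqref{seconda} and \eqref{prima}, where $\beta=\partial f_1$ and $\pi=f_2'$. A detailed derivation is given in \cite[Sect.~2]{CGPS}.

\step{Earlier results}
Well-posedness for constant $\kappa$, $g(\rho)=\rho$ and smooth singular potentials was proved in \cite{CGPSa}. General $g$ and $\beta$ were treated in \cite{CGPS}, and existence for uniformly positive $\kappa(\mu,\rho)$ in \cite{CGPSb}. Uniqueness and continuous dependence were extended to nonconstant mobilities $\kappa(\mu)$ in \cite{CGPSc}. For the system without the term $\Delta\rho$, they were proved in \cite{CGKS} for continuous, uniformly positive $\kappa(\mu)$. To our knowledge, all previous uniqueness results require a mobility that is bounded away from zero and independent of $\rho$.

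\step{Origin of the tools}
The unknown $\mu\sqrt{1+2g(\rho)}$ used in Section~\ref{uniqueness} was introduced in \cite{CGPS}. The two estimates of Section~\ref{existence} and the truncation argument for boundedness follow \cite{CGPSa,CGPS}. The use of a dual norm for degenerate diffusion goes back to Brezis \cite{Brezis71}. Fractional time regularity for the derivative of solutions to evolution inequalities was studied by Savar\'e \cite{Savare}, and the first half of the proof of Lemma~\ref{flux} is in that spirit. For power nonlinearities, higher integrability of the gradient has been obtained by other methods, for instance by Gianazza and Schwarzacher \cite{GS} and by David and Perthame \cite{DP}.

\section{Main results}\label{main}

Let $\Omega\subset\R^3$ be a bounded smooth domain, $T>0$ and $Q=\Omega\times(0,T)$. We put
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{\zeta\in H^2(\Omega):\partial_\nu\zeta=0\},
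\]
and denote the norms of $L^p(\Omega)$ and $V^*$ by $\|\cdot\|_p$ and $\|\cdot\|_*$. As in \cite{CGPS}, we assume that
\begin{equation}\label{hpf}
\begin{gathered}
f_1:\R\to[0,+\infty]\text{ is proper, convex and l.s.c.},\qquad \beta=\partial f_1,\\
f_2,g\in C^2(\R),\qquad g\ge0,\qquad \pi=f_2',\ g,\ g'\text{ are Lipschitz continuous}.
\end{gathered}
\end{equation}
The mobility is a Borel function $\kappa:[0,\infty)\times\R\to[0,\infty)$, $(s,r)\mapsto\kappa(s,r)$, of class $C^2$ in $r$ for each $s$. For some constants $\kappa_*,\kappa^*>0$ and $s_*,L\ge0$, it satisfies
\begin{gather}
\kappa(s,r)\ge\kappa_*\ \text{ if }s\ge s_*,\qquad |\partial_r\kappa|\le L\kappa,\label{hpk}\\
\kappa\le\kappa^*,\qquad|\partial_r^2\kappa|\le\kappa^*.\label{hpkbis}
\end{gather}
The data satisfy
\begin{equation}\label{hpdata}
\mu_0\in H,\quad\mu_0\ge0,\quad\rho_0\in W,\quad\xi_0\in\beta(\rho_0)\text{ a.e. for some }\xi_0\in H.
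\end{equation}
The mobilities of \cite{CGPS} fulfil \eqref{hpk}--\eqref{hpkbis} with $L=0$, and those of \cite{CGPSb} with $s_*=0$.

We use the functions
\[
m=1+2g,\qquad\gamma=g'/m,\qquad K(s,r)=\int_0^s\kappa(\sigma,r)\,d\sigma,\qquad P=\partial_rK,
\]
and associate with a pair $(\mu,\rho)$ the quantities
\[
u=m(\rho)\mu,\qquad v=K(\mu,\rho),\qquad J=J[\mu,\rho]=\nabla K(\mu,\rho)-P(\mu,\rho)\nabla\rho .
\]
For smooth functions, $J$ is the flux $\kappa(\mu,\rho)\nabla\mu$. A \emph{weak solution} is a triplet $(\mu,\rho,\xi)$ with
\begin{gather}
\rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\qquad\xi\in L^\infty(0,T;H),\label{regrho}\\
0\le\mu\in L^\infty(0,T;H),\qquad v\in L^2(0,T;V),\qquad u\in H^1(0,T;V^*),\label{regmu}
\end{gather}
that satisfies \eqref{seconda} a.e.\ in $Q$, the conditions $\rho(0)=\rho_0$ and $u(0)=m(\rho_0)\mu_0$, and
\begin{equation}\label{weak}
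\langle\dt u,\zeta\rangle+\iO J\cdot\nabla\zeta=\iO\mu g'(\rho)\dt\rho\,\zeta
\qquad\text{for all }\zeta\in V,\text{ a.e. in }(0,T).
\end{equation}
The solutions of \cite{CGPS} and \cite{CGPSb} are weak solutions in this sense.

Below, $C$ and $c$ denote constants that depend only on $\Omega$, $T$, the structure in \eqref{hpf}--\eqref{hpkbis}, and an upper bound for $\|\mu_0\|_2+\|\rho_0\|_W+\|\xi_0\|_2$, unless otherwise stated.

\begin{theorem}\label{Tex}
Assume \eqref{hpf}--\eqref{hpdata}. Then there is a weak solution whose norms in \eqref{regrho}--\eqref{regmu} are bounded by $C$.
\end{theorem}

\begin{theorem}\label{Treg}
The solution constructed in Theorem~\ref{Tex} satisfies, for every $t\in(0,T)$,
\begin{equation}\label{smooth}
\begin{gathered}
\|v\|_{H^1(t,T;H)\cap L^\infty(t,T;V)}+\|\mu\|_{L^\infty(t,T;L^6(\Omega))}\le Ct^{-1/2},\\
\|J\|_{L^2(t,T;L^3(\Omega))}\le Ct^{-3/8}.
\end{gathered}
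\end{equation}
If $\mu_0\in V$, the same norms on $(0,T)$ are bounded by $C(1+\|\mu_0\|_V)$.
\end{theorem}

\begin{theorem}\label{Tbdd}
Assume \eqref{hpf}, \eqref{hpk}, \eqref{hpdata} and $\mu_0\in L^\infty(\Omega)$. In place of \eqref{hpkbis}, assume only that $\kappa$ and $\partial_r^2\kappa$ are bounded on $[0,M]\times\R$ for every $M$. Then there is a weak solution with $\mu\in L^\infty(Q)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Tun}
Assume \eqref{hpf}--\eqref{hpdata}. Then the weak solution is unique. The solutions corresponding to two sets of data $(\mu_{0,i},\rho_{0,i})$, $i=1,2$, satisfy
\begin{multline}\label{dep}
\|\mu_1-\mu_2\|_{L^\infty(0,T;V^*)}+\|v_1-v_2\|_{L^2(Q)}+\|\rho_1-\rho_2\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\\
\le C\bigl(\|\mu_{0,1}-\mu_{0,2}\|_*+\|\rho_{0,1}-\rho_{0,2}\|_2^{\vartheta}\bigr)
\end{multline}
with $\vartheta=1/2$. If $\mu_{0,2}\in V$, then \eqref{dep} holds with $\vartheta=1$ and with $C$ depending also on $\|\mu_{0,2}\|_V$.

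Under the hypotheses of Theorem~\ref{Tbdd}, there is only one weak solution with bounded $\mu$.
\end{theorem}

\begin{corollary}
The solutions provided by the existence theorems of \cite{CGPS} and \cite{CGPSb} are unique, and they satisfy the Lipschitz estimate \eqref{dep} with $\vartheta=1$.
\end{corollary}

\begin{remark}
The second condition in \eqref{hpk} makes the set where $\kappa(\cdot,r)$ vanishes independent of $r$. We do not treat degeneracy with respect to $\rho$, nor data $\rho_0$ rougher than those of \cite{CGPS}.
\end{remark}

We now collect some tools. The assumptions on $\kappa$ give
\begin{gather}
\kappa_*(s-s_*)\le K(s,r)\le\kappa^*s,\qquad|P(s,r)|+|\partial_rP(s,r)|\le cs,\label{K0}\\
|K(s,r)-K(s',r)|^2\le\kappa^*\bigl(K(s,r)-K(s',r)\bigr)(s-s'),\label{K1}\\
|P(s,r)-P(s',r)|\le L\,|K(s,r)-K(s',r)|,\label{K2}\\
|\kappa(s,r')-\kappa(s,r)|\le\bigl(e^{L|r-r'|}-1\bigr)\kappa(s,r).\label{K3}
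\end{gather}
We use freely the embeddings $V\subset L^6(\Omega)$ and $W\subset W^{1,6}(\Omega)\subset C^0(\overline\Omega)$, and the inequality $\|\zeta\|_4\le\varepsilon\|\nabla\zeta\|_2+c_\varepsilon\|\zeta\|_2$. For $b\in C^1(\R)$, multiplication by $b(\rho)$ is bounded on $V$ and on $V^*$, uniformly for $\rho$ in bounded subsets of $W$.

We also need a standard elliptic estimate. If $\rho\in W$, $\xi\in\beta(\rho)$ and $F:=-\Delta\rho+\xi\in L^p(\Omega)$ with $p\in\{2,6\}$, then
\begin{equation}\label{ell}
\|\xi\|_p+\|\rho\|_{W^{2,p}(\Omega)}\le c\,(\|F\|_p+\|\rho\|_2).
\end{equation}
To see this, let $\beta_\lambda$ be the Yosida approximation of $\beta$, and let $\rho_\lambda\in W$ solve $\rho_\lambda-\Delta\rho_\lambda+\beta_\lambda(\rho_\lambda)=F+\rho$. Testing by $\beta_\lambda(\rho_\lambda)^{p-1}$ gives $\|\beta_\lambda(\rho_\lambda)\|_p\le\|F+\rho-\rho_\lambda\|_p$. Since $\rho_\lambda\to\rho$ in $V$, we get $\|\xi\|_p\le\|F\|_p$, and elliptic regularity gives \eqref{ell}.

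By \eqref{K0} and \eqref{ell}, every weak solution satisfies $\mu\in L^2(0,T;L^6(\Omega))$, $J\in L^2(Q)^3$ and
\begin{equation}\label{defl}
\ell:=1+\|\rho\|_{W^{2,6}(\Omega)}+\|\dt\rho\|_V\in L^2(0,T).
\end{equation}

\section{Existence}\label{existence}

We start from the following published result.

\begin{theorem}[{\cite[Sect.~2]{CGPSb}}]\label{Tcited}
Assume \eqref{hpf}, \eqref{hpdata} and $\mu_0\in V\cap L^\infty(\Omega)$. Let $\kappa$, $\partial_r\kappa$ and $\partial_r^2\kappa$ be continuous and bounded, with $\inf\kappa>0$. Then \eqref{prima}--\eqref{cauchy} has a solution satisfying \eqref{regrho} and
\[
0\le\mu\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^\infty(Q),\qquad\dv(\kappa(\mu,\rho)\nabla\mu)\in L^2(Q).
\]
\end{theorem}

Let $\eta$ be a smooth probability density with support in $(0,1)^2$. For $\tau\in(0,1)$, set
\[
\kappa_\tau(s,r)=\tau+\int\kappa(s+\tau\sigma,r+\tau\sigma')\,\eta(\sigma,\sigma')\,d\sigma\,d\sigma',
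\qquad\mu_{0,\tau}=(1-\tau\Delta)^{-1}\mu_0\in W.
\]
Then $\kappa_\tau$ is smooth, $\kappa_\tau\ge\tau$, and \eqref{hpk}--\eqref{hpkbis} hold with $\kappa^*+1$ in place of $\kappa^*$. The associated functions $K_\tau$ and $P_\tau$ satisfy
\begin{equation}\label{Ktau}
|K_\tau(s,r)-K(s,r)|+|P_\tau(s,r)-P(s,r)|\le c\,\tau(1+s).
\end{equation}
Moreover, $0\le\mu_{0,\tau}\to\mu_0$ in $H$, and the resolvent does not increase the norms of $H$, $V$ and $L^\infty(\Omega)$.

Let $(\mu_\tau,\rho_\tau,\xi_\tau)$ be a solution given by Theorem~\ref{Tcited} for $\kappa_\tau$, $\mu_{0,\tau}$ and $\rho_0$. In the estimates we omit the index $\tau$, and all constants are independent of it.

\step{First a priori estimate}
Testing \eqref{prima} by $\mu$ gives
\[
\frac12\frac d{dt}\iO m(\rho)\mu^2+\iO\kappa(\mu,\rho)|\nabla\mu|^2=0.
\]
In particular, $(\mu-s_*)^+$ is bounded in $L^2(0,T;V)$. Hence
\begin{equation}\label{est1}
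\|\mu\|_{L^\infty(0,T;H)\cap L^2(0,T;L^6(\Omega))}+\|J\|_{L^2(Q)}\le c.
\end{equation}

\step{Second a priori estimate}
The function $F=\mu g'(\rho)-\pi(\rho)$ belongs to $H^1(0,T;H)$. Testing \eqref{seconda} by $\rho-\rho_0$ shows that
\[
\|\rho(h)-\rho_0\|_2\le\int_0^h\|F+\Delta\rho_0-\xi_0\|_2 .
\]
Now test the difference of \eqref{seconda} at the times $t+h$ and $t$ by $h^{-2}(\rho(t+h)-\rho(t))$, use the monotonicity of $\beta$, and let $h\searrow0$. For a.e.\ $t$, we obtain
\[
\frac12\|\dt\rho(t)\|_2^2+\int_0^t\|\nabla\dt\rho\|_2^2\le c+\int_0^t\!\!\iO\dt F\,\dt\rho .
\]
We eliminate $\dt\mu$ from the last integral by testing \eqref{prima} by $\gamma(\rho)\dt\rho$. Since $\gamma$ and $\gamma'$ are bounded,
\begin{align*}
\iO\dt F\,\dt\rho&=\iO\bigl(\mu g''-\pi'-\mu g'\gamma\bigr)|\dt\rho|^2-\iO J\cdot\nabla\bigl(\gamma(\rho)\dt\rho\bigr)\\
&\le c\|\dt\rho\|_4^2+c\|J\|_2(1+\|\rho\|_W)\|\dt\rho\|_V\\
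&\le\tfrac12\|\nabla\dt\rho\|_2^2+c(1+\|J\|_2^2)\bigl(1+\|\dt\rho\|_2^2+\|\rho\|_2^2\bigr).
\end{align*}
In the last line we used $\|\rho\|_W\le c(1+\|\dt\rho\|_2+\|\rho\|_2)$, which follows from \eqref{ell}. We add the inequality $\|\rho(t)\|_2^2\le c+\int_0^t(\|\rho\|_2^2+\|\dt\rho\|_2^2)$ and apply the Gronwall lemma. Together with \eqref{ell}, this yields
\begin{equation}\label{est2}
\|\dt\rho\|_{L^\infty(0,T;H)}+\|\rho\|_{L^\infty(0,T;W)}+\|\xi\|_{L^\infty(0,T;H)}+\|\ell\|_{L^2(0,T)}\le c.
\end{equation}

\step{Consequence}
From \eqref{K0}, \eqref{est1}, \eqref{est2} and \eqref{weak} we deduce
\begin{equation}\label{est3}
\|P(\mu,\rho)\nabla\rho\|_{L^2(0,T;L^3(\Omega))}+\|v\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|u\|_{H^1(0,T;V^*)}\le c.
\end{equation}

\step{Limit and conclusion}
Along a sequence $\tau\searrow0$, the triplets converge weakly star to some $(\mu,\rho,\xi)$ in the spaces of these estimates. By \cite[Sect.~8, Cor.~4]{Simon},
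\[
\rho_\tau\to\rho\ \text{ in }C^0([0,T];W^{1,4}(\Omega)),\qquad u_\tau\to u=m(\rho)\mu\ \text{ in }C^0([0,T];V^*).
\]
In particular, $\rho_\tau\to\rho$ uniformly. This gives the initial conditions and, by maximal monotonicity, \eqref{seconda}.

Since $v_\tau$ is bounded in $L^2(0,T;V)$ and $u_\tau\to u$ also weakly in $L^2(Q)$, we have
\[
\int_Q(v_\tau-K(\mu,\rho))(u_\tau-u)\to0 .
\]
By \eqref{K0} and \eqref{Ktau}, both $v_\tau-K(\mu_\tau,\rho)$ and $u_\tau-m(\rho)\mu_\tau$ tend to zero in $L^2(Q)$. Therefore
\[
\int_Qm(\rho)\bigl(K(\mu_\tau,\rho)-K(\mu,\rho)\bigr)(\mu_\tau-\mu)\to0 .
\]
By \eqref{K0}--\eqref{K2} and \eqref{Ktau}, it follows that $v_\tau\to K(\mu,\rho)$ and $P_\tau(\mu_\tau,\rho_\tau)\to P(\mu,\rho)$ in $L^2(Q)$. Thus $J_\tau\to J[\mu,\rho]$ weakly in $L^2(Q)^3$.

Finally, for $\zeta\in C^1(\overline Q)$, the source term in \eqref{weak} is the pairing of $u_\tau$ with $\gamma(\rho_\tau)\dt\rho_\tau\,\zeta$. The first factor converges strongly in $L^2(0,T;V^*)$ and the second weakly in $L^2(0,T;V)$. Hence \eqref{weak} holds in the limit, and Theorem~\ref{Tex} is proved.\qed

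\section{Further properties}\label{further}

We first prepare an interpolation inequality.

\begin{lemma}\label{interp}
Let $y\in W$ and $\Delta y=q_1+q_2$, with $q_1\in L^6(\Omega)$ and $q_2\in H$. Then
\[
\|\nabla y\|_3\le c\bigl(\|\nabla y\|_2^{3/4}\|q_1\|_6^{1/4}+\|\nabla y\|_2^{1/2}\|q_2\|_2^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Solve the Neumann problems whose data are the mean-free parts of $q_1$ and $q_2$. Extend the gradients to $\R^3$ by one linear operator that is bounded in $L^2$, $L^6$ and $W^{1,6}$. This gives an extension $Y=Y_1+Y_2$ of $\nabla y$ with
\[
\|Y\|_{L^2}\le c\|\nabla y\|_2,\qquad\|Y_1\|_{W^{1,6}}\le c\|q_1\|_6,\qquad\|Y_2\|_{L^6}\le c\|q_2\|_2 .
\]
Let $S_\lambda$ denote mollification at scale $\lambda>0$, and write $Y=Y'+Y''$ with
\[
Y'=S_\lambda Y+(Y_1-S_\lambda Y_1),\qquad Y''=Y_2-S_\lambda Y_2 .
\]
Then $\|Y''\|_{L^6}\le c\|q_2\|_2$, and Morrey's inequality gives
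\[
\|Y'\|_{L^\infty}\le c\bigl(\lambda^{-3/2}\|\nabla y\|_2+\lambda^{1/2}\|q_1\|_6\bigr).
\]
Since $|Y|\le2\max\{|Y'|,|Y''|\}$, we have $|Y|^3\le2|Y|^2|Y'|+3|Y|^{3/2}|Y''|^{3/2}$. Integrate, use H\"older's inequality, and minimize over $\lambda$.
\end{proof}

We return to the approximating solutions and again omit $\tau$. The chain rule, \eqref{hpk}, \eqref{K0} and \eqref{est2} give
\begin{equation}\label{aux}
\|\mu\|_6+\|J\|_2+\|P(\mu,\rho)\|_V\le c(1+\|v\|_V).
\end{equation}
Equation \eqref{prima} can be written as
\begin{equation}\label{eqv}
m(\rho)\dt\mu-\Delta v=G:=-\mu g'(\rho)\dt\rho-\dv(P(\mu,\rho)\nabla\rho),\qquad\partial_\nu v=0.
\end{equation}
Since $\|\dt\rho\|_3+\|\nabla\rho\|_\infty+\|\Delta\rho\|_3\le c\ell$, we have
\begin{equation}\label{estG}
\|G\|_2+\|\mu\,\dt\rho\|_2\le c\,\ell\,(1+\|v\|_V).
\end{equation}
In particular, $v\in L^2(0,T;W)\cap H^1(0,T;H)\subset C^0([0,T];V)$ for each $\tau$.

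The next lemma is the key estimate. It matters that the exponent of $X$ is less than one.

\begin{lemma}\label{flux}
Let $t_0\in[0,T/2]$, $I=(t_0,T)$ and $X=1+\|v\|_{L^\infty(I;V)}$. Then
\[
\|\nabla v\|_{L^2(I;L^3(\Omega))}\le cX^{3/4},
\]
with $c$ independent of $\tau$ and $t_0$.
\end{lemma}

\begin{proof}
In this proof, $\|\cdot\|_{2,p}$ is the norm of $L^2$ in time with values in $L^p(\Omega)$. It is taken over times $t$ for which all the time arguments involved lie in $I$.

For $h\ne0$, let $v_h(t)=h^{-1}\int_t^{t+h}v$. We average the equation $\dt u-\Delta v=G+2\mu g'(\rho)\dt\rho$ and use
\[
u(t+h)-u(t)=m(\rho(t))\bigl(\mu(t+h)-\mu(t)\bigr)+\mu(t+h)\bigl(m(\rho(t+h))-m(\rho(t))\bigr).
\]
By \eqref{est2}, \eqref{aux} and \eqref{estG}, we obtain
\begin{equation}\label{avg}
\Delta v_h(t)=m(\rho(t))\,\frac{\mu(t+h)-\mu(t)}h+R_h(t),\qquad\|R_h\|_{2,2}\le cX.
\end{equation}

The error made by freezing $\rho$ at time $t$ is
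\[
e(t',t)=K(\mu(t'),\rho(t'))-K(\mu(t'),\rho(t)).
\]
With $d=\rho(t')-\rho(t)$, the chain rule, \eqref{K0} and \eqref{K3} give
\[
|\nabla e(t',t)|\le c|d|\bigl(|J(t')|+\mu(t')|\nabla\rho(t')|\bigr)+c\mu(t')|\nabla d|.
\]
By \eqref{aux} and the Gagliardo--Nirenberg inequalities,
\[
\|\nabla e(t',t)\|_2\le cX(\|d\|_\infty+\|\nabla d\|_3)\le cX\|d\|_V^{3/4}\|d\|_{W^{2,6}(\Omega)}^{1/4}.
\]
As $\rho$ is bounded in $H^1(0,T;V)\cap L^2(0,T;W^{2,6}(\Omega))$, H\"older's inequality in time yields
\begin{equation}\label{este}
\|\nabla e(\cdot+h,\cdot)\|_{2,2}\le cX|h|^{3/4}.
\end{equation}

Finally, define the nonnegative symmetric function
\[
\Phi(t,t')=\bigl(\mu(t)-\mu(t')\bigr)\bigl(K(\mu(t),0)-K(\mu(t'),0)\bigr).
\]
By \eqref{K3} and the boundedness of $\rho$, replacing the argument $0$ by any value of $\rho$ changes $\Phi$ at most by a factor between $1/c$ and $c$.

\medskip\noindent\emph{Step 1.} We claim that, for $0<h<|I|$,
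\begin{equation}\label{estPhi}
\Phi_h:=\int_{t_0}^{T-h}\!\!\iO\Phi(t+h,t)\,dt\le cX^2h^{7/4}.
\end{equation}
Multiply \eqref{avg} by
\[
w(t)=K(\mu(t+h),\rho(t))-K(\mu(t),\rho(t))=h\,\dt v_h(t)-e(t+h,t),
\]
and integrate over $\Omega\times(t_0,T-h)$. Since $\|w\|_{2,2}^2\le c\Phi_h$ by \eqref{K1}, we get
\begin{align*}
\frac{\Phi_h}{ch}&\le\frac h2\|\nabla v_h(t_0)\|_2^2+\|\nabla v_h\|_{2,2}\|\nabla e(\cdot+h,\cdot)\|_{2,2}+\|R_h\|_{2,2}\|w\|_{2,2}\\
&\le cX^2h^{3/4}+cX\Phi_h^{1/2}.
\end{align*}
Young's inequality gives \eqref{estPhi}.

\medskip\noindent\emph{Step 2.} Let $0<|h|\le h_0:=|I|/4$. From now on, $t$ ranges over the left half of $I$ if $h>0$ and over the right half if $h<0$. Put
\[
y=v_h-v_{2h}=\frac12\int_0^1\bigl(v(t+\theta h)-v(t+\theta h+h)\bigr)\,d\theta .
\]
By \eqref{avg}, $\Delta y=q_1+q_2$, where
\[
q_1=m(\rho(t))\,\frac{2\mu(t+h)-\mu(t)-\mu(t+2h)}{2h},\qquad q_2=R_h-R_{2h}.
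\]
By \eqref{est1} and \eqref{avg},
\begin{equation}\label{estq}
\|q_1\|_{2,6}\le c|h|^{-1},\qquad\|q_2\|_{2,2}\le cX.
\end{equation}
Freezing $\rho$, we write $y=\frac12\int_0^1w_\theta\,d\theta+\bar e$, with
\[
w_\theta=K(\mu(t+\theta h),\rho(t))-K(\mu(t+\theta h+h),\rho(t)).
\]
Here $\|\nabla\bar e\|_{2,2}\le cX|h|^{3/4}$ by \eqref{este}.

At a fixed point $(x,t)$, let $\mu_-$ and $\mu_+$ be the least and the greatest of the values $\mu(x,t+ih)$, $i\in S_\theta:=\{0,1,2,\theta,1+\theta\}$. Since $K$ is nondecreasing in its first argument,
\[
|w_\theta|\le K(\mu_+,\rho(t))-K(\mu_-,\rho(t)),\qquad|hq_1|\le c(\mu_+-\mu_-).
\]
Consequently,
\[
|w_\theta|^2+|h|\,|q_1w_\theta|\le c\sum_{i,j\in S_\theta}\Phi(t+ih,t+jh).
\]
By \eqref{estPhi}, the integral of the right-hand side in space and time is at most $cX^2|h|^{7/4}$. We insert this in the identity
\[
\|\nabla y\|_2^2=\iO\nabla y\cdot\nabla\bar e-\frac12\int_0^1\!\!\iO w_\theta(q_1+q_2)\,d\theta
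\]
and integrate in time, obtaining
\[
\|\nabla y\|_{2,2}^2\le cX^2\bigl(|h|^{3/2}+|h|^{3/4}+|h|^{7/8}\bigr).
\]
We also have $\|\nabla y\|_{2,2}\le c$ by \eqref{est3}. Therefore
\begin{equation}\label{esty}
\|\nabla y\|_{2,2}\le c\min\{1,X|h|^{3/8}\}.
\end{equation}

\medskip\noindent\emph{Step 3.} Lemma~\ref{interp}, H\"older's inequality in time, \eqref{estq} and \eqref{esty} give
\[
\|\nabla y\|_{2,3}\le c\bigl(X|h|^{3/8}\bigr)^{3/4}|h|^{-1/4}+c\bigl(X|h|^{3/8}\bigr)^{1/4}X^{1/2}\le cX^{3/4}|h|^{1/32}.
\]
In the second term we used $\min\{1,a\}\le a^{1/2}$. Since $h_0\ge T/8$, Lemma~\ref{interp} and \eqref{avg} also give $\|\nabla v_{\pm h_0}\|_{2,3}\le cX^{1/2}$. On the corresponding half of $I$ we have
\[
v=v_{\pm h_0}+\sum_{n\ge1}(v_{h_n}-v_{2h_n}),\qquad h_n=\pm2^{-n}h_0,
\]
with convergence in $L^2$ in time with values in $V$. Summing the estimates proves the lemma.
\end{proof}

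\begin{proof}[Proof of Theorem~\ref{Treg}]
We test \eqref{eqv} by $\kappa\,\dt\mu=\dt v-P\,\dt\rho$, where $\kappa$ and $P$ are evaluated at $(\mu,\rho)$:
\[
\iO m(\rho)\kappa|\dt\mu|^2+\frac12\frac d{dt}\|\nabla v\|_2^2=\iO G\kappa\,\dt\mu+\iO\nabla v\cdot\nabla(P\,\dt\rho).
\]
By \eqref{aux}, $\|\nabla(P\,\dt\rho)\|_{3/2}\le c\|P\|_V\|\dt\rho\|_V\le c\ell(1+\|v\|_V)$. With \eqref{estG} and $\|v\|_2\le c$, this yields
\[
\iO\kappa|\dt\mu|^2+\frac d{dt}\|\nabla v\|_2^2\le c\ell^2(1+\|\nabla v\|_2^2)+\|\nabla v\|_3^2 .
\]
The Gronwall lemma on $I=(t_0,T)$ and Lemma~\ref{flux} give
\[
X^2+\int_I\!\iO\kappa|\dt\mu|^2\le c\bigl(1+\|\nabla v(t_0)\|_2^2+X^{3/2}\bigr).
\]
Since $X$ is finite for each $\tau$, the last term can be absorbed. Recalling \eqref{est3}, \eqref{aux} and \eqref{estG}, we conclude that
\begin{gather*}
\|v\|_{H^1(I;H)\cap L^\infty(I;V)}+\|\mu\|_{L^\infty(I;L^6(\Omega))}\le c(1+\|\nabla v(t_0)\|_2),\\
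\|J\|_{L^2(I;L^3(\Omega))}\le c(1+\|\nabla v(t_0)\|_2)^{3/4}.
\end{gather*}
If $\mu_0\in V$, we take $t_0=0$. In general, given $t\in(0,T)$, estimate \eqref{est3} provides $t_0\in(0,t/2)$ with $\|\nabla v(t_0)\|_2^2\le c/t$. The resulting bounds pass to the limit as $\tau\searrow0$ by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbdd}]
For $M\ge s_*$, the mobility $\kappa(\min\{s,M\},r)$ satisfies \eqref{hpk}--\eqref{hpkbis}. It suffices to bound the corresponding approximating solutions by a constant $M_0$ independent of $M$ and $\tau$, and then to take $M\ge M_0$. In this proof, $c$ is independent of $M$ and $\tau$.

The bound for $\mu$ in \eqref{est1} does not involve $\kappa^*$, and it implies $\|\mu\|_{L^{10/3}(Q)}\le c$. Testing \eqref{seconda} by $\rho-\rho_0$ bounds $\rho$ in $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(Q)$. Hence $F=\mu g'(\rho)-\pi(\rho)$ is bounded in $L^3(Q)$.

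Fix $r_0$ and $b_0$ with $b_0\in\beta(r_0)$, and let $\beta_\lambda$ be the Yosida approximation of $\beta-b_0$. Let $\rho_\lambda$ solve $\dt\rho_\lambda-\Delta\rho_\lambda+\beta_\lambda(\rho_\lambda)=F-b_0$ with the initial and boundary conditions of $\rho$. Testing by $|\beta_\lambda(\rho_\lambda)|\beta_\lambda(\rho_\lambda)$ gives
\[
\int_Q|\beta_\lambda(\rho_\lambda)|^3\le\iO|\rho_0-r_0|\,|\xi_0-b_0|^2+\int_Q|F-b_0|\,|\beta_\lambda(\rho_\lambda)|^2 .
\]
Letting $\lambda\searrow0$, we get $\|\xi\|_{L^3(Q)}\le c$. Now apply maximal $L^3$ regularity for the Neumann heat equation \cite{DHP} to $\rho-e^{t\Delta}\rho_0$, which has zero initial value. Since $\dt e^{t\Delta}\rho_0=e^{t\Delta}\Delta\rho_0\in L^{10/3}(Q)$, we obtain $\|\dt\rho\|_{L^3(Q)}\le c$.

For $k\ge\max\{1,s_*,\|\mu_0\|_\infty\}$, let $A_k=\{\mu>k\}\subset Q$. Testing \eqref{prima} by $(\mu-k)^+$ gives
\[
\frac12\frac d{dt}\iO m(\rho)|(\mu-k)^+|^2+\kappa_*\|\nabla(\mu-k)^+\|_2^2\le ck\iO|\dt\rho|(\mu-k)^+ .
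\]
By H\"older's inequality, $\|(\mu-k)^+\|_{L^{10/3}(Q)}\le ck|A_k|^{11/30}$. For $k_n=(2-2^{-n})k$, it follows that
\[
|A_{k_{n+1}}|\le c\,2^{10n/3}|A_{k_n}|^{11/9},
\]
with $c$ independent of $k$. Thus $|A_{2k}|=0$ once $|A_k|$ is below a fixed threshold. By Chebyshev's inequality, this happens for some $k$ independent of $M$ and $\tau$.
\end{proof}

\section{Uniqueness}\label{uniqueness}

As in \cite{CGPS}, we set $\alpha=m^{-1/2}$ and use the unknown $z=\mu/\alpha(\rho)=\alpha(\rho)u$. For any weak solution and $\zeta\in C^1(\overline\Omega)$, we have $\alpha(\rho)\zeta\in H^1(0,T;V)$. Since $u\alpha'(\rho)=-\mu g'(\rho)\alpha(\rho)$, testing \eqref{weak} by this function gives, by density, $z\in H^1(0,T;V^*)$ and
\begin{equation}\label{eqz}
\langle\dt z,\zeta\rangle+\iO J\cdot\nabla(\alpha(\rho)\zeta)=0\qquad\text{for all }\zeta\in V,\text{ a.e. in }(0,T).
\end{equation}
The same argument with $1/m$ in place of $\alpha$ shows that $\mu\in H^1(0,T;V^*)$. In particular, $\mu$ is weakly continuous with values in $H$.

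Since $\nabla\mu$ need not exist, we need a substitute for the chain rule.

\begin{lemma}\label{chain}
Let $0\le\mu\in L^6(\Omega)$ and $\rho,\tilde\rho\in W$, and suppose that $K(\mu,\rho)\in V$. Then $K(\mu,\tilde\rho)\in V$ and
\[
|J[\mu,\tilde\rho]-J[\mu,\rho]|\le\bigl(e^{L|\rho-\tilde\rho|}-1\bigr)|J[\mu,\rho]|\quad\text{a.e. in }\Omega.
\]
\end{lemma}

\begin{proof}
For a unit vector $n$, put
\[
\delta_h[\rho](x)=h^{-1}\bigl(K(\mu(x+hn),\rho(x))-K(\mu(x),\rho(x))\bigr).
\]
The difference quotient of $K(\mu,\rho)$ in the direction $n$ equals
\[
\delta_h[\rho](x)+h^{-1}\bigl(K(\mu(x+hn),\rho(x+hn))-K(\mu(x+hn),\rho(x))\bigr).
\]
The second term converges to $P(\mu,\rho)\partial_n\rho$ in $L^2_{\rm loc}(\Omega)$, by \eqref{K0}, \eqref{K2} and the continuity of translations in $L^6$. The same holds for $\tilde\rho$. In particular, $\delta_h[\rho]\to J[\mu,\rho]\cdot n$ in $L^2_{\rm loc}(\Omega)$.

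By \eqref{K3},
\[
|\delta_h[\tilde\rho]-\delta_h[\rho]|\le\bigl(e^{L|\rho-\tilde\rho|}-1\bigr)|\delta_h[\rho]|.
\]
Hence the difference quotients of $K(\mu,\tilde\rho)$ are locally bounded in $L^2$, so that $K(\mu,\tilde\rho)\in H^1_{\rm loc}(\Omega)$ and $\delta_h[\tilde\rho]\to J[\mu,\tilde\rho]\cdot n$. Passing to the limit for a countable dense set of directions gives the inequality, which in turn implies $K(\mu,\tilde\rho)\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tun}]
Let $(\mu_1,\rho_1,\xi_1)$ be any weak solution for the first set of data. Let $(\mu_2,\rho_2,\xi_2)$ be the solution of Theorems~\ref{Tex} and~\ref{Treg} for the second. For the moment, $c$ may depend on the norms of the first solution in \eqref{regrho}--\eqref{regmu}.

We define the weight $\omega(t)=t^{-7/8}$. When $\mu_{0,2}\in V$ we take $\omega=1$ instead, and allow $c$ to depend on $\|\mu_{0,2}\|_V$. In both cases,
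\begin{equation}\label{weight}
\|\mu_2(t)\|_3^2\le c\,\omega(t),\qquad\int_0^T\bigl(\omega+\omega^{-1}\|J_2\|_3^2\bigr)\le c.
\end{equation}
In the first case, this follows from \eqref{smooth}: we have $\|\mu_2\|_3^2\le\|\mu_2\|_2\|\mu_2\|_6\le ct^{-1/2}$, and the integral of $t^{7/8}\|J_2\|_3^2$ over $(2^{-n-1}T,2^{-n}T)$ is at most $c\,2^{-n/8}$. The second case is immediate from Theorem~\ref{Treg}.

We now write $\mu,\rho,z$ for the differences $\mu_1-\mu_2$, $\rho_1-\rho_2$, $z_1-z_2$, and set
\[
a_i=\alpha(\rho_i),\quad a=a_1-a_2,\quad\phi=(1-\Delta)^{-1}z\in W,\quad w=K(\mu_1,\rho_1)-K(\mu_2,\rho_1).
\]
With $\ell_1$ defined by \eqref{defl} for $\rho_1$, we have
\begin{gather*}
\|\phi\|_V=\|z\|_*,\qquad\mu=a_1z+az_2,\qquad|a|\le c|\rho|,\qquad\|a\|_V\le c\|\rho\|_V,\\
\|\nabla\rho_1\|_\infty+\|\nabla a_1\|_\infty+\|\Delta a_1\|_3\le c\ell_1 .
\end{gather*}

\step{The first equation}
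Lemma~\ref{chain} shows that $w\in V$ for a.e.\ $t$. Together with \eqref{K2}, it gives
\[
J_1-J_2=\nabla w+Z,\qquad|Z|\le L|w|\,|\nabla\rho_1|+c|\rho|\,|J_2|.
\]
Testing the difference of the equations \eqref{eqz} by $\phi$, we obtain
\begin{equation}\label{diff}
\frac12\frac d{dt}\|z\|_*^2+\iO\nabla w\cdot\nabla(a_1\phi)=-\iO Z\cdot\nabla(a_1\phi)-\iO J_2\cdot\nabla(a\phi).
\end{equation}
Since $a_1\phi\in W$ and $-a_1\Delta\phi=\mu-az_2-a_1\phi$, integration by parts and \eqref{K1} yield
\begin{align*}
\iO\nabla w\cdot\nabla(a_1\phi)&=\iO w\mu-\iO w\bigl(az_2+a_1\phi+2\nabla a_1\cdot\nabla\phi+\phi\Delta a_1\bigr)\\
&\ge\frac1{\kappa^*}\|w\|_2^2-c\|w\|_2\bigl(\|\mu_2\|_3\|\rho\|_V+\ell_1\|z\|_*\bigr).
\end{align*}
Using $\|\nabla(a\phi)\|_{3/2}\le c\|a\|_V\|\phi\|_V$, we bound the right-hand side of \eqref{diff} by
\[
c\ell_1\|w\|_2\|z\|_*+c\|J_2\|_3\|\rho\|_V\|z\|_* .
\]
By Young's inequality and \eqref{weight}, there is a constant $C_1$ such that
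\begin{equation}\label{diff1}
\frac d{dt}\|z\|_*^2+\frac1{\kappa^*}\|w\|_2^2\le C_1\omega\|\rho\|_V^2+c\bigl(\ell_1^2+\omega^{-1}\|J_2\|_3^2\bigr)\|z\|_*^2 .
\end{equation}

\step{The second equation}
With $b=\alpha g'\in C^1(\R)$, the right-hand side of \eqref{seconda} is $z_ib(\rho_i)$. We test the difference of the two equations by $\rho$. By the monotonicity of $\beta$ and the bound $\|z_2\|_2\le c$,
\begin{align*}
\frac12\frac d{dt}\|\rho\|_2^2+\|\nabla\rho\|_2^2&\le\iO z\,b(\rho_1)\rho+c\iO(1+z_2)\rho^2\\
&\le c\|z\|_*\|\rho\|_V+c\|\rho\|_4^2 .
\end{align*}
Hence
\begin{equation}\label{diff2}
\frac d{dt}\|\rho\|_2^2+\|\rho\|_V^2\le c\bigl(\|z\|_*^2+\|\rho\|_2^2\bigr).
\end{equation}

\step{Conclusion}
Let $E=\|z\|_*^2+(C_1+1)\,\omega\|\rho\|_2^2$. Since $\omega'\le0$, inequalities \eqref{diff1} and \eqref{diff2} give
\[
E'+\frac1{\kappa^*}\|w\|_2^2+\omega\|\rho\|_V^2\le c\bigl(\ell_1^2+\omega+\omega^{-1}\|J_2\|_3^2\bigr)E.
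\]
The coefficient on the right is integrable on $(0,T)$ by \eqref{defl} and \eqref{weight}. Moreover,
\[
\|az_2\|_*\le c\|\mu_2\|_3\|\rho\|_2\le c\,\omega^{1/2}\|\rho\|_2,
\]
so $E$ is comparable with $\|\mu\|_*^2+\omega\|\rho\|_2^2$. Similarly, $\|v_1-v_2\|_2\le\|w\|_2+c\,\omega^{1/2}\|\rho\|_V$.

Let $N(t_1,t_2)$ denote the left-hand side of \eqref{dep} computed on the interval $(t_1,t_2)$. As $\omega$ is bounded away from zero, the Gronwall lemma yields
\begin{equation}\label{final}
N(t_1,T)^2\le c\bigl(\|\mu(t_1)\|_*^2+\omega(t_1)\|\rho(t_1)\|_2^2\bigr)
\end{equation}
for every $t_1\in(0,T)$. If $\omega=1$, the value $t_1=0$ is allowed, and this is \eqref{dep} with $\vartheta=1$.

In the general case, put $\varepsilon=\|\rho(0)\|_2$. The regularity of the two solutions gives
\[
\|\mu(t)\|_*\le\|\mu(0)\|_*+ct^{1/2},\quad\|\rho(t)\|_2\le\varepsilon+ct,\quad\|v_1-v_2\|_2+\|\rho\|_V\le c.
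\]
These bounds control both $N(0,t_1)$ and the right-hand side of \eqref{final}. Thus
\[
N(0,T)^2\le c\bigl(\|\mu(0)\|_*^2+t_1+t_1^{-7/8}(\varepsilon+t_1)^2\bigr)\qquad\text{for every }t_1\in(0,T).
\]
If $0<\varepsilon<T$, we choose $t_1=\varepsilon$. If $\varepsilon=0$, we let $t_1\searrow0$. If $\varepsilon\ge T$, the estimate is trivial. This proves \eqref{dep} with $\vartheta=1/2$.

For equal data we obtain $\mu_1=\mu_2$ and $\rho_1=\rho_2$, and then $\xi_1=\xi_2$ by \eqref{seconda}. Every weak solution therefore obeys the bounds of Theorem~\ref{Tex}, so the constant in \eqref{dep} depends only on the stated quantities.

Finally, under the hypotheses of Theorem~\ref{Tbdd}, two weak solutions with bounded $\mu$ both solve the problem with mobility $\kappa(\min\{s,M\},r)$ for large $M$. Hence they coincide.
\end{proof}

\end{document}
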